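# Vicious Circles, the Russell-Myhill Paradox, and Russellian Intensional Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Russell-Myhill paradox shows that propositions cannot be structured if every formula determines a property. This paper determines which restrictions by type remove the paradox. A *policy* says, for each type, which types of quantifiers and parameters may be used to define an entity of that type. We prove that a policy is consistent with structured propositions if and only if it contains no vicious circle, that is, no cycle of dependence among higher types which passes through a quantifier. The criterion is the same for simple and ramified types, and whether or not β-conversion preserves identity. The consistency proof produces models whose entities are the closed normal terms of a language. It follows that Walsh's predicative response is available in Russellian intensional logic, that there are continuum many maximal responses, that one of them keeps the whole relational λ-calculus, and that propositions themselves need not be ramified.

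**Contents**

1. Introduction
2. The Core of Russellian Intensional Logic
3. Formalized Versions of Structure and Extant Responses
4. The Vicious Circle Criterion
5. The Consistency of Policies without Vicious Circles
6. Alternative (0) within Alternative (1)
7. Maximal Policies and the Role of Ramification
8. Conclusions
9. Appendix 1: Proof of the Proposition on Closure
10. Appendix 2: Proof of the Proposition on Descent

## 1 Introduction

The Russell-Myhill paradox is the main obstacle to the view that propositions are built from their constituents as sentences are built from words. On that view, distinct properties of propositions give rise to distinct propositions, and Cantor's diagonal argument then yields a contradiction. Predicativists object that the definition of the diagonal property is circular. Walsh [21] turned this objection into a consistent formal theory by restricting the quantifiers and parameters in the comprehension schema of Church's Fregean intensional logic.

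As Walsh points out, however, his models do not make intensions structured ([21] §6). He also leaves open whether any predicative response is available in the Russellian framework, where formulas denote propositions directly ([21] §3). Behind both issues lies a more basic question: which definitions does a theory of structured propositions have to give up?

This paper answers that question for restrictions stated in terms of types. Such a restriction makes one type depend on another when definitions of entities of the first type may contain quantifiers or parameters of the second. Set aside the types of individuals, propositions, and relations among individuals, which turn out to be harmless. Our main result, the Vicious Circle Theorem (4.4), says that the restriction is consistent with structured propositions *exactly when* no cycle of dependence passes through a quantifier. A cycle of this kind contradicts even a very weak principle of structure. If there is no such cycle, we may consistently distinguish propositions as finely as the formulas which denote them, while keeping classical logic, unrestricted universal instantiation, and any true second-order theory of individuals.

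We describe the logic in §2, and the principles of structure and the earlier work in §3. In §4 we state the theorem and show that vicious circles are inconsistent. The converse is proved in §§5-6, with two syntactic propositions deferred to the appendices. In §7 we classify the maximal consistent restrictions and draw the consequences for Walsh's proposal and for the ramified theory of types.

## 2 The Core of Russellian Intensional Logic

Russellian intensional logic was studied by Church [6] and Anderson [1]. We use the formulation which is now customary (cf. [7], [8], [9]), generalized to cover simple and ramified types together.

**(2.1) (Type System).** A *type system* is a set of types containing the type $e$ of individuals and the type $t$ of propositions. Every other type is a *predicate type* and comes with a non-empty finite list of *argument types*. The relation of being an argument type is well-founded. The *elementary* types are $e$, $t$, and the predicate types all of whose argument types are $e$. The remaining types are *higher*.

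In simple type theory there is exactly one predicate type $\langle\sigma_1,\ldots,\sigma_n\rangle$ for each list of argument types. Thus $\langle e\rangle$ is elementary, while $\langle t\rangle$ and $\langle\langle e\rangle\rangle$ are higher. In a ramified system, several types share a list of argument types.

Fix a type system, infinitely many variables of each type, and a signature consisting of predicate letters of arities $n\geq 0$. In §5 we also allow constants of type $e$.

**(2.2) (Terms).** Variables and constants are terms of their types. The terms of type $t$ are called *formulas*. Further terms are formed as follows.

- (i) If $K$ is an $n$-ary letter and $u_1,\ldots,u_n$ have type $e$, then $K(\bar u)$ is an *atomic* formula.
- (ii) If $\varphi,\psi$ are formulas, $x$ is a variable, and $a,b$ have the same type, then $\neg\varphi$, $\varphi\wedge\psi$, $\forall x\,\varphi$ and $a=b$ are formulas.
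- (iii) If $F$ has a predicate type $\rho$ and $a_1,\ldots,a_n$ have the argument types of $\rho$, then the *application* $F(\bar a)$ is a formula.
- (iv) If $\varphi$ is a formula and the distinct variables $x_1,\ldots,x_n$ have the argument types of $\rho$, then the *abstract* $\lambda^\rho\bar x.\varphi$ is a term of type $\rho$.

The other connectives and $\exists$ are abbreviations. We identify terms which differ only in their bound variables, and substitution avoids capture. Note that every term of type $e$ is a variable or a constant.

The *form* of a term given by (i)-(iv) is its outermost operator: a particular letter, negation, conjunction, quantification at a particular type, identity at a particular type, application at a particular type, or abstraction at a particular type.

A *redex* is a term $(\lambda^\rho\bar x.\varphi)(\bar a)$. A *β-reduction* step replaces an occurrence of a redex by $\varphi[\bar a/\bar x]$, and a term with no redex is *normal*. We use the strong normalization and Church-Rosser theorems for the typed λ-calculus (see [4]), in the following form.

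**(2.3) (Normal Forms).** Every sequence of β-reductions from a term $M$ is finite, and every maximal one ends in the same normal term $\mathrm{nf}(M)$.

Terms are *convertible* if they have the same normal form. Convertibility is preserved by substitution and by the formation rules.

A *language* is a set of terms which contains the variables and is closed under (i)-(iii), subterms, and substitution. So a language is restricted only in the abstracts it admits.

**(2.4) (Core Logic).** The core logic of a language has as axioms all formulas of that language which are tautologies or have one of the shapes
$$\forall x\,\varphi\to\varphi[a/x],\qquad a=a,\qquad a=b\to(\varphi[a/x]\to\varphi[b/x]),$$
$$(\lambda^\rho\bar x.\varphi)(\bar a)\leftrightarrow\varphi[\bar a/\bar x].$$
Its rules are modus ponens and the inference from $\psi\to\varphi$ to $\psi\to\forall x\,\varphi$, where $x$ is not free in $\psi$.

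The last axiom is *β-equivalence*. It yields $\exists F\,\forall\bar x\,(F(\bar x)\leftrightarrow\varphi)$ whenever $\lambda^\rho\bar x.\varphi$ belongs to the language. Thus the choice of a language is also a choice of comprehension schema.

## 3 Formalized Versions of Structure and Extant Responses

The view that propositions and properties are structured is expressed by two schemata.

**(3.1) (Decomposition).** Let $M$ and $N$ have the same form, with immediate subterms $M_1,\ldots,M_m$ and $N_1,\ldots,N_m$, and let their outermost operators bind the same variables $\bar z$ (possibly none). Then
$$M=N\to\forall\bar z\,(M_1=N_1\wedge\cdots\wedge M_m=N_m).$$

**(3.2) (Difference).** If the formulas $\varphi$ and $\psi$ have different forms, then $\varphi\neq\psi$.

Decomposition for applications is the principle usually called *Structure*: if $F(a)=G(b)$, then $F=G$ and $a=b$. Someone who thinks that β-conversion preserves identity will reject this case and keep the others. We name the two resulting theories after Church's corresponding options for senses (cf. [5]).

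**(3.3) (The Two Alternatives).** *Alternative (0)* is the core logic together with all instances of Decomposition and Difference. *Alternative (1)* is the core logic together with the instances in which neither of the two terms being compared is an application, and all identities $M=N$ between convertible terms of the language.

Both alternatives contain the following much weaker theory.

**(3.4) (Minimal Theory).** The *minimal theory* is the core logic together with the axioms

- (a) $(X=X)=(Y=Y)\to X=Y$, for variables $X,Y$ of the same predicate type;
- (b) $(\lambda^\rho\bar x.p)=(\lambda^\rho\bar x.q)\to p=q$, for variables $p,q$ of type $t$ not among $\bar x$.

The paradox of Russell ([18] §500) and Myhill [16] needs only (a). Let $Y$ have type $\langle t\rangle$, and suppose that the language contains
$$D:=\lambda p.\,\exists Y\,(p=(Y=Y)\wedge\neg Y(p)).$$
If $p_0$ is the proposition $D=D$, then (a) gives $D(p_0)\leftrightarrow\neg D(p_0)$.

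Dorr [7] and Goodman [9] take this argument to tell against Structure. Fritz, Lederman and Uzquiano [8] show that Structure for closed terms is consistent with unrestricted abstraction, although it fails in a natural extension of the language. Among responses which keep structure for all propositions, Russell's ramified theory [19] divides both propositions and properties into orders (cf. Hodes [11]), and Uzquiano [20] shows that the paradox returns there if reducibility is added. Bacon [3] keeps simple types but rejects assumptions built into the λ-calculus about which properties can be formed. Kment [13] argues from considerations about ground against the existence principles which the paradox uses.

The work closest to ours is Walsh's [21]. He assigns degrees to types and permits the definition of an entity to use quantifiers of smaller degree and parameters of no greater degree. He proves consistency using the constructible hierarchy, and he shows that dropping the restriction on parameters restores the paradox. That last observation is the source of our argument in §4. Each of these works examines particular restrictions, and we know of no earlier criterion which is both necessary and sufficient.

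## 4 The Vicious Circle Criterion

We now let the restrictions on quantifiers and parameters vary freely from type to type.

**(4.1) (Policy).** A *policy* $\mathcal P$ assigns to each predicate type $\rho$ two sets of types $Q(\rho)\subseteq P(\rho)$, such that $t\in Q(\rho)$, $\rho\in P(\rho)$, and $P(\rho)$ contains the argument types of each of its members. An abstract $\lambda^\rho\bar x.\varphi$ is *basic* if every quantifier in $\varphi$ is over a type in $Q(\rho)$ and every subterm of $\varphi$ has a type in $P(\rho)$.

**(4.2) (Language of a Policy).** The set $L(\mathcal P)$ is the smallest set of terms which contains the variables, is closed under (2.2)(i)-(iii) and substitution, and contains each basic abstract whose body it contains.

By induction on its generation, $L(\mathcal P)$ is closed under subterms, and so it is a language. Because it is closed under substitution, any term of the right type may serve as a parameter, whatever quantifiers it contains.

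**(4.3) (Vicious Circle).** A *vicious circle* in $\mathcal P$ is a sequence $\rho_0,\ldots,\rho_m$ of higher types, with $m\geq1$ and $\rho_m=\rho_0$, such that $\rho_1\in Q(\rho_0)$ and $\rho_{l+1}\in P(\rho_l)$ for $1\leq l<m$.

The condition that there be no such circle has the same shape as stratification for logic programs [2], with quantification in the place of negation.

Call a formula *second-order* if it is built by connectives and quantifiers from atomic formulas, identities between individuals, and applications of variables, and all its variables have elementary types other than $t$.

**(4.4) (Vicious Circle Theorem).** *For every type system and every policy $\mathcal P$, the following are equivalent, where the theories are formulated in $L(\mathcal P)$.*

1. *$\mathcal P$ contains no vicious circle.*
2. *The minimal theory is consistent.*
3. *Alternative (0) is consistent.*
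4. *Alternative (1) is consistent.*
5. *For every structure $\mathfrak A$ for the signature, each of the two alternatives is consistent with the set of second-order sentences true in $\mathfrak A$ under the standard semantics.*

Clearly 5 implies 3 and 4, and each of these implies 2. We show in the rest of this section that 2 implies 1, and in §§5-6 that 1 implies 5.

The first step is to see that every higher type can encode a collection of propositions. Fix a variable $z$ of type $e$, and for a formula $p$ put
$$j_e(p):=z,\qquad j_t(p):=p,\qquad j_\sigma(p):=\lambda^\sigma\bar y.p\quad\text{for predicate types }\sigma,$$
where $\bar y$ is not free in $p$. These abstracts are substitution instances of basic ones. By (3.4)(b), if $\sigma\neq e$ then $j_\sigma(p)=j_\sigma(q)$ implies $p=q$.

Let $\rho$ be a higher type with argument types $\sigma_1,\ldots,\sigma_n$, and choose $i$ with $\sigma_i\neq e$. For $Y$ of type $\rho$ and a formula $A(p)$, define
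$$p\mathrel\varepsilon Y:=Y(j_{\sigma_1}(p),\ldots,j_{\sigma_n}(p)),\qquad \{p:A\}_\rho:=\lambda^\rho\bar x.\,\exists p\,(x_i=j_{\sigma_i}(p)\wedge A(p)).$$
This abstract is basic if the quantifiers of $A$ are over types in $Q(\rho)$ and the subterms of $A$ have types in $P(\rho)$. Whenever it belongs to the language, β-equivalence and the injectivity of $j_{\sigma_i}$ give
$$q\mathrel\varepsilon\{p:A\}_\rho\leftrightarrow A(q).\tag{4.5}$$

Now suppose that $\rho_0,\ldots,\rho_m$ is a vicious circle. With $Y$ a variable of type $\rho_1$, let
$$R(p):=\exists Y\,(p=(Y=Y)\wedge\neg\,p\mathrel\varepsilon Y).$$
Since $\rho_1\in Q(\rho_0)\subseteq P(\rho_0)$, and $P(\rho_0)$ contains the argument types of $\rho_1$, the term $X_m:=\{p:R\}_{\rho_0}$ is basic and belongs to $L(\mathcal P)$. It has type $\rho_m$.

Next let $1\leq l<m$, and suppose that we have defined $X_{l+1}\in L(\mathcal P)$ of type $\rho_{l+1}$. If $X$ is a variable of that type, then $\{p:p\mathrel\varepsilon X\}_{\rho_l}$ is basic, because $\rho_{l+1}\in P(\rho_l)$. By substitution, $L(\mathcal P)$ contains $X_l:=\{p:p\mathrel\varepsilon X_{l+1}\}_{\rho_l}$.

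We thus reach a term $X_1$ of type $\rho_1$, and repeated use of (4.5) gives $q\mathrel\varepsilon X_1\leftrightarrow R(q)$. Let $p_0$ be the formula $X_1=X_1$. By (3.4)(a) we have $R(p_0)\leftrightarrow\neg\,p_0\mathrel\varepsilon X_1$. Hence the minimal theory is inconsistent, and so 2 implies 1.

## 5 The Consistency of Policies without Vicious Circles

We construct a model in which entities are closed terms, identity is convertibility, and quantification is substitutional. The usual recursion for substitutional truth requires the instances of a quantified sentence to be simpler than that sentence (cf. Kripke [14]). Here this fails: a sentence $\forall p\,\varphi$ is itself among the values of $p$, and $\varphi$ can use identity to inspect the structure of those values.

Our remedy is to provide, in advance, a simple proposition for each truth-value which a complex proposition might have. We evaluate quantifiers using these simple propositions. Afterwards we identify each complex proposition with the simple one that has the right truth-value, and the other remains simple. The idea of placing complex terms in a domain fixed beforehand goes back to the consistency proofs of Parsons [17] and Heck [10] for fragments of Frege's *Grundgesetze*.

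We first describe the terms which will belong to the model.

**(5.1) (Ranking).** A *ranking* assigns an ordinal $r(\sigma)$ to each type, so that $r(\sigma)=0$ exactly when $\sigma$ is elementary, and $r(\sigma)\leq r(\rho)$ whenever $\sigma$ is an argument type of $\rho$. The rank of a term is the rank of its type. The rank of a quantifier is the rank of the variable which it binds.

Fix a ranking. For a list of variables $\bar x$, write $|\bar x|$ for the set of those which are not of type $e$.

**(5.2) (Tameness).** Let $k$ be an ordinal and $V$ a set of variables, none of type $e$. A term $M$ is *$k$-tame in $V$* if one of the following holds.

- (i) $M$ is a variable, or no free variable of $M$ belongs to $V$.
- (ii) The outermost operator of $M$ is not a quantifier of rank $\geq k$, and each immediate subterm of $M$ has rank $\leq k$ and is $k$-tame in $V\cup|\bar z|$, where $\bar z$ lists the variables bound by that operator.

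Here bound variables are chosen outside $V$.

**(5.3) (Predicative Terms).** A term is *predicative* if, for each of its subterms $\lambda^\rho\bar x.\varphi$, the body $\varphi$ is $r(\rho)$-tame in $|\bar x|$.

This places no condition on the body of an abstract of elementary type, since then $|\bar x|$ is empty. Call a formula *local* if all its free variables have type $e$. A subformula counts as local according to its own free variables, including those bound further out. The following is proved in Appendix 1.

**(5.4) (Proposition on Closure).** *The predicative terms are closed under subterms, substitution of predicative terms, β-reduction, and replacement of a local subformula by a local predicative formula.*

We can now state the result on which everything else depends.

**(5.5) (Term Model Theorem).** *Let $r$ be a ranking and let $\mathfrak A$ be a structure for the signature, with non-empty domain $E$. Take the elements of $E$ as constants of type $e$. Then $\mathfrak A$ can be expanded by further letters, so that every relation on $E$ is the extension of a letter, and the closed predicative formulas of the expanded signature can be assigned truth-values, in such a way that:*

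- *(a) $K(\bar c)$ is true iff $\bar c$ is in the extension of $K$;*
- *(b) $\neg$ and $\wedge$ obey their truth tables;*
- *(c) $a=b$ is true iff $a$ and $b$ are convertible;*
- *(d) $\forall x\,\varphi$ is true iff $\varphi[a/x]$ is true for every closed predicative term $a$ of the type of $x$;*
- *(e) convertible formulas have the same truth-value.*

The proof begins with the provision of simple propositions and relations.

**(5.6) (Reduced Terms and Patterns).** A term is *reduced* if it is normal and predicative and all its local subformulas are atomic. A formula is *critical* if it is normal, predicative, local and not atomic, and its immediate subterms are reduced. Fix variables $v_1,v_2,\ldots$ of type $e$. A *pattern* is a critical formula without constants whose free occurrences of variables, from left to right, are exactly $v_1,\ldots,v_n$ for some $n\geq0$.

Write $\pi[\bar u]$ for $\pi[\bar u/\bar v]$. If $\pi$ is a pattern and $\bar u$ is a list of terms of type $e$, then $\pi[\bar u]$ is critical. Conversely, every critical formula can be written in this way uniquely: $\bar u$ lists its occurrences of constants and free variables.

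We introduce letters in stages. At stage $0$ we have the letters of the signature, interpreted as in $\mathfrak A$, and a new letter for each relation on $E$. At stage $m+1$, for each pattern $\pi$ in the letters introduced so far, with variables $v_1,\ldots,v_n$, and each $R\subseteq E^n$, we add an $n$-ary letter $[\pi,R]$ with extension $R$, unless it is already present. When $n=0$, the set $R$ amounts to a truth-value.

The letters $[\pi,R]$ are called *tags*. The stage at which a letter appears is its *height*, so the letters in $\pi$ have smaller height than $[\pi,R]$. An atomic sentence $K(\bar c)$ *holds* if $\bar c$ is in the extension of $K$.

Let $D_\sigma$ be the set of closed reduced terms of type $\sigma$ in all these letters. Thus $D_e=E$, and $D_t$ is the set of atomic sentences. These sets are now fixed, although no complex formula has yet been evaluated.

We shall define a function $h$ which assigns to each pattern $\pi$ with $n$ variables a relation $h(\pi)\subseteq E^n$. Relative to $h$, we have the following operation.

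**(5.7) (Collapse).** The *collapse* $M^\circ$ of a normal predicative term $M$ is defined by recursion. Variables, constants and atomic formulas are unchanged. Otherwise, let $M'$ result from collapsing the immediate subterms of $M$. If $M'$ is not a local formula, put $M^\circ:=M'$. If it is, then it is a critical formula $\pi[\bar u]$, and we put $M^\circ:=[\pi,h(\pi)](\bar u)$.

By induction and (5.4), the term $M^\circ$ is reduced and has the same type and free variables as $M$. If $M$ is already reduced, then $M^\circ$ is $M$.

To define $h$ we need a measure of complexity. Let $\delta_k(M)$ be the greatest number of quantifiers of rank exactly $k$ on any branch of the syntax tree of $M$. Only finitely many of these numbers are non-zero. Put
$$\mu(M):=\sum_k\omega^k\cdot\delta_k(M),$$
with the sum taken in decreasing order of $k$. Two terms are thus compared at the largest $k$ at which their values of $\delta_k$ differ.

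Collapsing only removes quantifiers. So the computation of $M^\circ$ uses $h(\pi)$ only for patterns with $\mu(\pi)\leq\mu(M)$. The following is proved in Appendix 2, and it does not involve $h$.

**(5.8) (Proposition on Descent).** *If $\forall x\,\psi$ is normal and predicative, $x$ has type $\sigma$, and $d\in D_\sigma$, then $\mu(\mathrm{nf}(\psi[d/x]))<\mu(\forall x\,\psi)$.*

A closed critical formula cannot be an application, since its head would be either a free variable or an abstract. So it falls under exactly one of the following cases, in which $A$ and $B$ are atomic sentences.

**(5.9) (Evaluation).** Put $h(\pi):=\{\bar c\in E^n:\pi[\bar c]\text{ passes}\}$, where:

- $\neg A$ passes iff $A$ does not hold;
- $A\wedge B$ passes iff $A$ and $B$ both hold;
- $a=b$ passes iff $a$ and $b$ are the same term;
- $\forall x\,\psi$, with $x$ of type $\sigma$, passes iff the atomic sentence $(\mathrm{nf}(\psi[d/x]))^\circ$ holds for every $d\in D_\sigma$.

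This is a legitimate recursion on $\mu(\pi)$. Only the last clause refers to $h$. Since $\mu(\pi[\bar c])=\mu(\pi)$, the Proposition on Descent shows that it does so only at patterns of smaller measure.

Call the tags $[\pi,h(\pi)]$ *correct*. The expanded signature of (5.5) consists of all letters other than the correct tags, and we call a term *genuine* if it contains no correct tag. The correct tags will be read as abbreviations.

**(5.10) (Expansion).** The *expansion* $M^+$ of a term $M$ results from replacing each atomic formula $[\pi,h(\pi)](\bar u)$ in $M$ by $\pi^+[\bar u]$. This is a recursion on heights.

By induction on heights, $M^+$ is genuine and has the same free variables as $M$. It is normal if $M$ is, because a formula is never the head of a redex. It is predicative if $M$ is, by (5.4). Expansion commutes with substitution, and hence it carries β-reduction steps to β-reduction steps. Therefore
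$$\mathrm{nf}(M^+)=(\mathrm{nf}\,M)^+.\tag{5.11}$$
In (5.11) and the next proposition, equality is sameness of terms.

**(5.12) (Proposition on Collapse and Expansion).** *If $M$ is normal and predicative, then $(M^\circ)^+=M^+$ and $(M^+)^\circ=M^\circ$.*

We prove the first equation by induction on $M$. It is trivial for variables, constants and atomic formulas. Otherwise, in the notation of (5.7), the induction hypothesis gives $(M')^+=M^+$. This settles the case $M^\circ=M'$. In the remaining case $M'=\pi[\bar u]$, and
$$(M^\circ)^+=\pi^+[\bar u]=(\pi[\bar u])^+=M^+.$$

We prove the second equation by induction on the greatest height of a letter in $M$, with a subinduction on $M$. If $M$ is $[\pi,h(\pi)](\bar u)$, then the letters of $\pi[\bar u]$ have smaller height. Since $\pi[\bar u]$ is critical, we obtain
$$(M^+)^\circ=((\pi[\bar u])^+)^\circ=(\pi[\bar u])^\circ=M=M^\circ.$$
Other atomic formulas, variables and constants are unchanged by expansion. In the remaining cases $M$ and $M^+$ have the same form, and their immediate subterms have the same collapses by the induction hypothesis. So they have the same collapse. This proves (5.12).

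If $a$ is genuine, normal and predicative, then $(a^\circ)^+=a$. If $d$ is reduced, then $(d^+)^\circ=d$. Hence:

**(5.13)** *Collapse is a bijection from the genuine closed normal predicative terms of type $\sigma$ onto $D_\sigma$.*

Now declare a genuine closed predicative formula $\varphi$ to be *true* if $(\mathrm{nf}\,\varphi)^\circ$ holds. Clauses (a) and (e) of (5.5) are immediate. By (5.4) and (e), it suffices to check the other clauses for normal terms.

By (5.7) and (5.9), a non-atomic normal sentence is true exactly when the result of collapsing its immediate subterms passes. This gives (b). It also shows that $a=b$ is true iff $a^\circ$ and $b^\circ$ are the same term, and so (c) follows from the injectivity in (5.13).

For (d), the same observation and the surjectivity in (5.13) show that $\forall x\,\psi$ is true iff $(\mathrm{nf}(\psi^\circ[a^\circ/x]))^\circ$ holds for every genuine closed normal predicative $a$ of the type of $x$. By (5.12), the expansion of $\psi^\circ[a^\circ/x]$ is $\psi[a/x]$. So (5.11) and the second equation of (5.12) give
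$$(\mathrm{nf}(\psi[a/x]))^\circ=\big((\mathrm{nf}(\psi^\circ[a^\circ/x]))^+\big)^\circ=(\mathrm{nf}(\psi^\circ[a^\circ/x]))^\circ.$$
The left-hand side holds exactly when $\psi[a/x]$ is true. This establishes (d) and completes the proof of the Term Model Theorem.

It remains to connect the models with policies.

**(5.14) (Proposition on Finite Rankings).** *If $\mathcal P$ contains no vicious circle, then for every finite subset of $L(\mathcal P)$ there is a ranking under which all its members are predicative.*

The given terms are generated using finitely many basic abstracts. Let $S$ be a finite set of higher types which includes all higher types occurring in those abstracts and is closed under taking higher argument types. Say that a higher type $\rho$ *reaches* $\sigma$ if there is a sequence of higher types from $\rho$ to $\sigma$, possibly of length zero, in which each type belongs to $P$ of its predecessor.

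For $\rho\in S$, let $r(\rho)$ be the number of members of $S$ which $\rho$ reaches. Give the elementary types rank $0$. For any other type, recursively take the maximum of $1$ and the ranks of its argument types.

Let $\rho,\sigma\in S$. If $\sigma\in P(\rho)$, then $r(\sigma)\leq r(\rho)$, and it follows that $r$ is a ranking. If $\sigma\in Q(\rho)$, then $\sigma$ does not reach $\rho$, since there is no vicious circle, and so $r(\sigma)<r(\rho)$. Thus in each of our basic abstracts of higher type $\rho$, every subterm of the body has rank $\leq r(\rho)$ and every quantifier has rank $<r(\rho)$. Such a body is $r(\rho)$-tame in any set of variables. The proposition now follows by induction on the generation of the given terms, using (5.4).

We can now prove that 1 implies 5 for Alternative (1). Suppose that a contradiction is derived from this theory together with second-order sentences true in $\mathfrak A$. Choose a ranking under which every formula in the derivation is predicative, and apply (5.5). Call a predicative formula *valid* if all its closed predicative substitution instances are true. There are such instances, since each type has a closed predicative term: a constant $c$, the formula $c=c$, or a vacuous abstract of that formula.

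The axioms of the core logic are valid and its rules preserve validity, by (b)-(e) and closure under substitution. Identities between convertible terms are valid by (c).

A term whose form is not application is normalized by normalizing its immediate subterms. Hence two such terms are convertible only if they have the same form and convertible immediate subterms. So the relevant instances of Decomposition and Difference are valid.

Finally, each closed predicative term $F$ of elementary predicate type has an extension $\{\bar c:F(\bar c)\text{ is true}\}$, and every relation on $E$ is the extension of a term $\lambda\bar x.K(\bar x)$. By induction on formulas, second-order sentences therefore receive their standard truth-values in $\mathfrak A$. So every line of the derivation is valid, which is impossible.

## 6 Alternative (0) within Alternative (1)

The two alternatives disagree about applications, but the finer one can be interpreted in the coarser. The idea is to attach to each application a trivially true record of its constituents, which β-reduction cannot erase.

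Define a translation $M\mapsto M^*$ which fixes variables and atomic formulas, commutes with identity, quantification and abstraction, and satisfies
$$(\neg\varphi)^*:=\neg\neg\neg\varphi^*,\qquad(\varphi\wedge\psi)^*:=\neg\neg(\varphi^*\wedge\psi^*),$$
$$(F(\bar a))^*:=F^*(\bar a^*)\wedge\big(F^*=F^*\wedge(a_1^*=a_1^*\wedge\cdots\wedge a_n^*=a_n^*)\big).$$
The translation preserves types and free variables and commutes with substitution. It introduces no new quantifiers, and its new subterms are either formulas or translations of old subterms. So it sends basic abstracts to basic abstracts, and it maps $L(\mathcal P)$ into itself.

**(6.1) (Interpretation Theorem).** *If Alternative (0) proves $\varphi$ in $L(\mathcal P)$, then Alternative (1) proves $\varphi^*$ in $L(\mathcal P)$.*

In the core logic, $(\neg\varphi)^*$ is equivalent to $\neg\varphi^*$, the formula $(\varphi\wedge\psi)^*$ is equivalent to $\varphi^*\wedge\psi^*$, and $(F(\bar a))^*$ is equivalent to $F^*(\bar a^*)$. Hence the translation preserves the axioms and rules of the core logic, up to provable equivalence.

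Consider Decomposition. For letters, identity, quantification and abstraction, the translation of an instance is equivalent to an instance available in Alternative (1). For negation and conjunction, we apply Decomposition three times. For applications, suppose that $(F(\bar a))^*=(G(\bar b))^*$. Decomposition for conjunction gives
$$(F^*=F^*)=(G^*=G^*)\quad\text{and}\quad(a_i^*=a_i^*)=(b_i^*=b_i^*).$$
Decomposition for identity then gives $F^*=G^*$ and $a_i^*=b_i^*$.

Consider Difference. No translation is an application, and formulas of different forms have translations of different forms, with two exceptions. The first is a negation and a conjunction. If their translations were identical, then removing two negations by Decomposition would identify a negation with a conjunction. The second is a pair of applications at different types. If their translations were identical, then Decomposition would give $(F^*=F^*)=(G^*=G^*)$, where $F$ and $G$ have different types. Both conclusions contradict instances of Difference in Alternative (1). This proves (6.1).

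By the equivalences noted above, every second-order formula is equivalent to its translation. So a contradiction derived from Alternative (0) and second-order truths about $\mathfrak A$ would translate into one derived from Alternative (1) and the same truths. This completes the proof of the Vicious Circle Theorem.

## 7 Maximal Policies and the Role of Ramification

Call a policy *consistent* if it satisfies the equivalent conditions of (4.4), and order policies by inclusion of the sets $Q(\rho)$ and $P(\rho)$.

Let $\preceq$ be a total preorder on the higher types such that $\sigma\preceq\rho$ whenever $\sigma$ is a higher argument type of $\rho$. Define a policy $\mathcal P_\preceq$ as follows. For elementary $\rho$, both $Q(\rho)$ and $P(\rho)$ contain all types. For higher $\rho$, both contain the elementary types; in addition $Q(\rho)$ contains the types $\sigma\prec\rho$, and $P(\rho)$ contains the types $\sigma\preceq\rho$.

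**(7.1) (Classification of Maximal Policies).** *The maximal consistent policies are exactly the policies $\mathcal P_\preceq$, and every consistent policy is contained in one of them.*

Clearly $\mathcal P_\preceq$ has no vicious circle. Any larger policy does one of two things. It may put a higher type $\sigma\succeq\rho$ into $Q(\rho)$, which creates the circle $\rho,\sigma,\rho$. Or it may put a higher type $\sigma\succ\rho$ into $P(\rho)$, which creates the circle $\sigma,\rho,\sigma$. So $\mathcal P_\preceq$ is maximal.

Conversely, given a consistent policy, put $\sigma$ below $\rho$ when $\rho$ reaches $\sigma$. This is a preorder, and each higher member of $Q(\rho)$ is strictly below $\rho$. Extend the partial order on its equivalence classes to a linear order. The resulting total preorder $\preceq$ gives a policy $\mathcal P_\preceq$ containing the original one. This proves (7.1).

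In simple type theory, Walsh's degrees become $\|e\|=\|t\|=1$ and $\|\langle\sigma_1,\ldots,\sigma_n\rangle\|=1+\max_i\|\sigma_i\|$. His policy puts $\sigma$ in $Q(\rho)$ when $\|\sigma\|<\|\rho\|$, and in $P(\rho)$ when $\|\sigma\|\leq\|\rho\|$. It has no vicious circle, and so we can answer his question about the Russellian framework.

**(7.2) (Corollary on the Predicative Response).** *Walsh's policy is consistent with both Alternative (0) and Alternative (1). It becomes maximal once all restrictions on defining and quantifying over entities of elementary type are lifted.*

There are many other maximal policies. For $A\subseteq\{2,3,\ldots\}$, give each higher type $\rho$ the rank
$$r_A(\rho):=1+|\{a\in A:a<\|\rho\|\}|.$$
Distinct sets $A$ induce distinct preorders, and so there are continuum many maximal consistent policies. Every term in the language of such a policy is predicative under $r_A$, so that a single model from (5.5) interprets the whole language. The maximal form of Walsh's policy corresponds to the largest choice of $A$. The empty choice gives the following.

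**(7.3) (Corollary on the λ-Calculus).** *Both alternatives are consistent with the policy which allows parameters of every type, allows quantifiers over elementary types in every abstract, and allows all quantifiers in abstracts of elementary type. If abstracts of even one higher type are also allowed to quantify over even one higher type, the minimal theory is inconsistent.*

This language contains every term of the relational λ-calculus, with the connectives, identity at all types, and propositional, first-order and second-order quantifiers. Quantifiers of every type remain available outside abstracts. So the consistency of Structure does not require us to give up composing properties, or permuting, repeating and discarding their arguments. In particular, Walsh's restriction on parameters is forced only by his allowance of higher quantifiers, and one may trade the second for freedom from the first.

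The theorem also shows how much of ramification is needed. Give $e$ and $t$ order $0$. For each list $\bar\sigma$ and each natural number $m$ greater than the orders of its members, introduce a type $\langle\bar\sigma\rangle^m$ of order $m$. Allow an abstract to use quantifiers of smaller order and parameters of no greater order. Again there is no vicious circle.

**(7.4) (Corollary on Ramification).** *Both alternatives are consistent in a ramified theory in which every formula determines a property of every sufficiently high order, and in which there is a single type of propositions, over which every definition may quantify.*

Russell's vicious circle principle also forbade a proposition to belong to the range of its own quantifiers [19]. That prohibition is not needed for the consistency of structured propositions. Nor is the prohibition on impredicative definitions of properties of individuals. In the setting of policies, what remains of the principle is exactly the absence of the circles (4.3).

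Finally, no decidable criterion can replace ours at the level of individual instances of comprehension. We use a familiar device (cf. McGee [15] and Incurvati and Murzi [12]). Work in simple type theory with a consistent policy and at least one binary letter. Let $A$ be a first-order sentence, let $X,Y$ have type $\langle t\rangle$, and consider
$$\exists X\,\forall p\,\big(X(p)\leftrightarrow\neg A\wedge\exists Y\,(p=(Y=Y)\wedge\neg Y(p))\big).$$
In the minimal theory this is equivalent to $A$. If $A$ holds, then $\lambda p.(p\wedge\neg p)$ is a witness. If $A$ fails, then any witness yields the paradox of §3. By clause 5 of (4.4) and the completeness of first-order logic, the instance can be added consistently exactly when $A$ is satisfiable, and this is undecidable.

## 8 Conclusions

Among restrictions of the kind defined in (4.1), the absence of vicious circles is both necessary and sufficient for a consistent theory of structured propositions. The boundary does not move as we pass from the two weak axioms of the minimal theory to the full schemata of either alternative. Consistency therefore does not select a unique predicative response. It leaves a choice among the policies of (7.1), and that choice has to be made on other grounds.

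The results have some limits. We have worked in the Russellian framework, and have not treated the presentation functions or the choice schema of Walsh's Fregean system. Policies always permit propositional quantifiers, and they do not cover restrictions based on other features of a definition, such as the polarity of its variables. Lastly, a consistent policy may have an infinite descending chain of types, each allowed to quantify over the next. For such a policy we have constructed a term model for each finite part of the language, and we leave open whether one term model can always serve for the whole.

## 9 Appendix 1: Proof of the Proposition on Closure

Here we prove (5.4), which says that the predicative terms are closed under subterms, substitution, β-reduction, and replacement of local subformulas. Closure under subterms is immediate from the definition. The following is a direct induction on terms.

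**(9.1)** *Whether $M$ is $k$-tame in $V$ depends only on which free variables of $M$ belong to $V$. If $M$ is $k$-tame in $V$ and $k\leq k'$, then $M$ is $k'$-tame in $V$.*

Next we consider substitutions $\theta$, which we regard as defined on all variables.

**(9.2)** *Let $M$ be $k$-tame in $V$, and let $W$ be a set of variables, none of type $e$. Suppose that for each free variable $y$ of $M$, the term $\theta(y)$ is $k$-tame in $W$ if $y\in V$, and has no free variable in $W$ if $y\notin V$. Then $M\theta$ is $k$-tame in $W$.*

The proof is by induction on $M$. If $M$ has no free variable in $V$, then $M\theta$ has none in $W$. If $M$ is a variable in $V$, the conclusion is part of the hypothesis. Otherwise $M$ satisfies (5.2)(ii). Choose its outermost bound variables $\bar z$ fresh, and let $\theta$ fix them. By (9.1), the hypotheses hold for each immediate subterm, with $V\cup|\bar z|$ and $W\cup|\bar z|$ in place of $V$ and $W$. Since substitution preserves types and the outermost operator, the induction hypothesis shows that $M\theta$ satisfies (5.2)(ii). This proves (9.2).

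Suppose now that $M$ and the substituted terms are predicative. An abstract in $M\theta$ either lies within a substituted term or has the shape $\lambda^\rho\bar x.(\varphi\theta)$. In the second case $\lambda^\rho\bar x.\varphi$ is a subterm of $M$, and we may assume that $\theta$ fixes the variables bound in $M$ and introduces no new occurrences of them. Then (9.2), with $V=W=|\bar x|$, shows that $\varphi\theta$ is $r(\rho)$-tame in $|\bar x|$. So $M\theta$ is predicative.

For β-reduction we need one more fact.

**(9.3)** *If $M$ is predicative and $k$-tame in $V$, and $M$ reduces to $N$ in one step, then $N$ is $k$-tame in $V$.*

Again we use induction on $M$. If $M$ has no free variable in $V$, then neither has $N$. Otherwise $M$ satisfies (5.2)(ii). If the step takes place within an immediate subterm, the induction hypothesis applies.

So suppose that $M$ is $(\lambda^\rho\bar y.\psi)(\bar a)$ and $N$ is $\psi[\bar a/\bar y]$. Then $r(\rho)\leq k$, and the abstract and each $a_i$ are $k$-tame in $V$. We claim that $\psi$ is $k$-tame in $V\cup|\bar y|$. If the abstract has a free variable in $V$, this follows from (5.2)(ii). If it has none, it follows from (9.1), because $\psi$ is $r(\rho)$-tame in $|\bar y|$ by predicativity.

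Now apply (9.2) to $\psi$, with $V\cup|\bar y|$ as the first set and $V$ as the second. Its hypotheses hold: each $a_i$ is $k$-tame in $V$, and if $y_i$ has type $e$, then $a_i$ has no free variable in $V$. This proves (9.3).

After a reduction step in a predicative term, each abstract is disjoint from the contracted position, lies within the contractum, or contains it. The first kind is unchanged. The second is covered by closure under substitution. The third is covered by (9.3), applied to its body. So the resulting term is predicative.

Finally, a local formula has type $t$ and has no free variable in any of the sets $V$ of (5.2). Replacing one local formula by another therefore affects the tameness of no term containing it. If the replacement is predicative, then so is the result. This completes the proof of (5.4).

## 10 Appendix 2: Proof of the Proposition on Descent

Here we prove (5.8), which says that $\mu(\mathrm{nf}(\psi[d/x]))<\mu(\forall x\,\psi)$ whenever $\forall x\,\psi$ is normal and predicative and $d$ is a closed reduced term of the type of $x$. We first bound the quantifiers which occur in $d$.

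**(10.1)** *Let $M$ be a reduced term of rank $\leq k$ which is $k$-tame in $V$, and suppose that all its free variables not of type $e$ belong to $V$. Then $M$ contains no quantifier of rank $\geq k$.*

The proof is by induction on $M$, for all $V$ at once. Variables and constants contain no quantifiers. If any other $M$ has a free variable in $V$, then (5.2)(ii) applies. The outermost operator is then not a quantifier of rank $\geq k$, and the immediate subterms satisfy the hypotheses with $V\cup|\bar z|$.

Otherwise all free variables of $M$ have type $e$. If $M$ is a formula, then it is local and hence atomic. If $M$ is an abstract $\lambda^\rho\bar y.\varphi$, then $\varphi$ is $r(\rho)$-tame in $|\bar y|$, and so it is $k$-tame in $|\bar y|$ by (9.1). The induction hypothesis then applies to $\varphi$. This proves (10.1). Taking $V$ empty, we see that no member of $D_\sigma$ contains a quantifier of rank $\geq r(\sigma)$.

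Call the rank of the abstract at the head of a redex the *rank of the redex*.

**(10.2)** *In a predicative term, contracting a redex of rank $\leq k$ does not increase $\delta_j$ for any $j\geq k$.*

Let the redex be $(\lambda^\rho\bar y.\chi)(\bar b)$, and consider a free occurrence in $\chi$ of a variable in $|\bar y|$. The body $\chi$ is $r(\rho)$-tame in $|\bar y|$. So each subterm of $\chi$ which properly contains this occurrence falls under (5.2)(ii). Hence the occurrence is not in the scope of any quantifier in $\chi$ of rank $\geq r(\rho)$, and in particular of none of rank $j$.

The remaining variables $y_i$ have type $e$, and the terms substituted for them contain no quantifiers. It follows that
$$\delta_j(\chi[\bar b/\bar y])\leq\max\{\delta_j(\chi),\delta_j(b_1),\ldots,\delta_j(b_n)\}.$$
The right-hand side is $\delta_j$ of the redex. Replacing a subterm by one with no greater $\delta_j$ cannot increase $\delta_j$ of the whole term, and so (10.2) follows.

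Now let $\psi$ and $d$ be as in (5.8), let $\sigma$ be the type of $x$, and put $k:=r(\sigma)$. By (10.1), we have $\delta_j(\psi[d/x])=\delta_j(\psi)$ for every $j\geq k$. Since $\psi$ and $d$ are normal, every redex in $\psi[d/x]$ has $d$ as its head, and so has rank $k$.

Contracting a redex whose head has type $\rho$ creates new redexes only where an abstract is substituted for a variable in head position. Their heads have argument types of $\rho$, which have rank at most $r(\rho)$. Therefore every redex met in normalizing $\psi[d/x]$ has rank $\leq k$. Every term met is predicative, by (5.4). So (10.2) gives
$$\delta_j(\mathrm{nf}(\psi[d/x]))\leq\delta_j(\psi)\qquad\text{for all }j\geq k.$$
But $\delta_j(\forall x\,\psi)=\delta_j(\psi)$ for $j>k$, while $\delta_k(\forall x\,\psi)=\delta_k(\psi)+1$. Hence $\mu(\mathrm{nf}(\psi[d/x]))<\mu(\forall x\,\psi)$, as required.
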